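\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note*}{Note}
\newcommand{\Mod}{\mathrm{Mod}(\mathbb{T})}
\newcommand{\Lult}{\mathrm{Lult}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\conv}{\rightsquigarrow}

\title{Bundles of metric structures and left ultrafunctors:\\ a proof by convergent lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamad proved that left ultrafunctors from a compact Hausdorff space $X$ to the
models of a continuous theory are equivalent to bundles of such models over $X$,
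naturally in $X$. We give a short and self-contained proof. It rests on one rule:
a comparison map of the ultrafunctor sends a point of the bundle to the class of
all lifts that converge to it. The argument works over any topological space.
\end{abstract}

\tableofcontents

\section*{Introduction}

An ultracategory, in the sense of Makkai \cite{Makkai} as reworked by Lurie
\cite{Lurie}, is a category in which one can form ultraproducts
$\int_I M_i\,d\mu$. A compact Hausdorff space $X$ is an example, with limits along
ultrafilters as its ultraproducts. A left ultrafunctor on $X$ therefore consists
of objects $M_x$ and coherent comparison maps
\[
\sigma_\mu\colon M_x\longrightarrow \int_I M_{x_i}\,d\mu ,
\]
one for each family $(x_i)$ converging to $x$ along an ultrafilter $\mu$. Lurie
showed that set-valued left ultrafunctors on $X$ are the sheaves on $X$
\cite[Theorem 3.4.4]{Lurie}.

Hamad \cite{Hamad} found the metric counterpart of this result. For a continuous
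first-order theory $\mathbb{T}$ he defined bundles of $\mathbb{T}$-models, showed
that they recover Banach, Hilbert, $\mathrm{C}^*$- and $\mathrm{W}^*$-bundles,
and proved the following.

\begin{theorem*}[{\cite[Theorems 6.1, 7.1 and 7.2]{Hamad}}]
For every continuous theory $\mathbb{T}$ and compact Hausdorff space $X$, the
category $\Lult(X,\Mod)$ of left ultrafunctors is equivalent to the category
$\Bun(\mathbb{T},X)$ of bundles of models. Under this equivalence,
precomposition with a continuous map corresponds to pullback of bundles.
\end{theorem*}

We reprove it as Theorems~\ref{thm:main} and~\ref{thm:base}, using the
definitions of \cite{Hamad} and none of its results. The proof is built on a
single relation between a topology on $\coprod_x M_x$ and a system of comparison
maps: for $e\in M_x$ and $e_i\in M_{x_i}$,
\[
(e_i)\text{ converges to }e\text{ along }\mu
\quad\Longleftrightarrow\quad
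(e_i)\text{ represents }\sigma_\mu(e).
\]
When this holds we say that the two \emph{match}. Nothing in the proof uses that
$X$ is compact or Hausdorff.

For sets, this point of view is established. Clementino, Hofmann and Janelidze
\cite{CHJ} characterised local homeomorphisms by the lifting of convergent
ultrafilters. Saadia \cite[\S2]{Saadia} and van Gool, Marqu\`es and Tarantino
\cite[\S4]{GMT} use lifting properties to extend Lurie's theorem to all spaces,
and our rule is a metric version of theirs, with lifts unique only up to distance
zero. Those papers and \cite{Hamad2} also show how to make sense of left
ultrafunctors when limits fail to exist or to be unique. For metric structures,
the only earlier proof we know is Hamad's. We keep two of its ideas: the topology
is obtained from Barr's axioms for convergence \cite{Barr,Wyler}, and upper
semi-continuity of the distance is used to find neighbourhoods that are thin in
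every fibre.

\subsection*{Outline of the proof}

Section~\ref{sec:prelim} recalls the definitions and includes a proof of Barr's
theorem. We describe each later step together with the part of \cite{Hamad} that
it replaces.

\subsubsection*{Axioms that follow from matching}

Section~\ref{sec:match} shows that the members of a matching pair determine each
other, and that matching alone forces both coherence axioms of a left
ultrafunctor and two of the bundle axioms. This makes unnecessary the description
of the open sets \cite[\S3.3]{Hamad}, the approximation argument for the Fubini
axiom \cite[\S4.1]{Hamad}, and the adjunction with its unit and counit
\cite[\S\S4.2, 5.7]{Hamad}.

\subsubsection*{The two constructions}

Section~\ref{sec:top} matches a left ultrafunctor with a topology. We index
ultraproducts by the total space itself, so that each contains a tautological
element. Barr's transitivity axiom then follows from a one-line identity, in
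place of the estimates on tubes of balls in \cite[\S3.2]{Hamad}.
Section~\ref{sec:sigma} matches a bundle with comparison maps. Through each point
$e$ we find a section that is continuous at that one point. It represents
$\sigma_\mu(e)$ for all $\mu$ at once, so no Cauchy filters in ultraproducts are
needed.

\subsubsection*{Symbols, morphisms and change of base}

Sections~\ref{sec:models} and~\ref{sec:base} treat distances, relation symbols,
function symbols, morphisms and pullbacks by substituting into the rule. Both
directions are handled together, and the arguments with moduli of continuity in
\cite[\S\S5.5, 5.6]{Hamad} are not needed.

\section{Preliminary notions}\label{sec:prelim}

\subsection*{Convergence along ultrafilters}

Let $\mu$ be an ultrafilter on a set $I$. ``Almost all $i$'' means all $i$ in some
member of $\mu$. In a topological space we write $a_i\to_\mu a$ if every
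neighbourhood of $a$ contains $a_i$ for almost all $i$. This makes sense as soon
as $a_i$ is defined for almost all $i$. We use the standard tests, each taken over
all convergent families $a_i\to_\mu a$. A set $W$ is open iff $a\in W$ implies
$a_i\in W$ for almost all $i$. A map $f$ is continuous iff $f(a_i)\to_\mu f(a)$. A
bounded real function $\phi$ is upper semi-continuous iff
$\lim_\mu\phi(a_i)\le\phi(a)$.

Every directed set carries a \emph{cofinal} ultrafilter, that is, one containing
all the tails. We write $\delta_j$ for the principal ultrafilter at $j$, and
$p\mu$ for the image of $\mu$ under a map $p$. Given ultrafilters
$(\nu_i)_{i\in I}$ on $J$, the ultrafilter $\nu=\int\nu_i\,d\mu$ consists of the
sets lying in $\nu_i$ for almost all $i$. Bounded real families satisfy
\begin{equation}\label{eq:iterated}
\lim_{j\to\nu}r_j=\lim_{i\to\mu}\,\lim_{j\to\nu_i}r_j .
\end{equation}

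\begin{lemma}[Barr \cite{Barr}]\label{lem:barr}
Let $\conv$ be a relation between the ultrafilters on a set $E$ and the points of
$E$, such that:
\begin{enumerate}
\item[(i)] $\delta_e\conv e$ for every $e$;
\item[(ii)] if $\eta_i\conv e_i$ for all $i\in I$, and $\mu$ is an ultrafilter on
$I$ whose image $e_\bullet\mu$ under $i\mapsto e_i$ satisfies
$e_\bullet\mu\conv e$, then $\int\eta_i\,d\mu\conv e$.
\end{enumerate}
Then $\conv$ is the convergence relation of a topology on $E$.
\end{lemma}

\begin{proof}
Put $cA=\{e : \eta\conv e\text{ for some }\eta\ni A\}$. Then $c$ preserves finite
unions, including the empty one, and $A\subseteq cA$ by (i). Suppose that
$cA\in\mu$ and $\mu\conv e$. For each $a\in E$ choose $\eta_a\conv a$, with
$A\in\eta_a$ whenever $a\in cA$. Then $\int\eta_a\,d\mu$ contains $A$, so
$e\in cA$ by (ii). Thus $ccA=cA$, and $c$ is the closure operator of a topology.

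An ultrafilter $\eta$ converges to $e$ in this topology iff $e\in cA$ for all
$A\in\eta$. This certainly holds if $\eta\conv e$. Conversely, if it holds, choose
for each $A\in\eta$ an ultrafilter $\eta_A\conv e$ containing $A$, and let $\mu$
be cofinal on the directed set $(\eta,\supseteq)$. Each $B\in\eta$ lies in
$\eta_A$ whenever $A\subseteq B$, so $\int\eta_A\,d\mu=\eta$. By (i), we may apply
(ii) to the constant family $e$, and obtain $\eta\conv e$.
\end{proof}

\subsection*{The ultracategory of models}

Fix a continuous theory $\mathbb{T}$ in a signature with any set of sorts and
symbols. A model interprets each sort $S$ as a complete metric space $M^S$ of
diameter at most a prescribed $k_S$. It interprets function symbols $f$ and
bounded real-valued relation symbols $\phi$ as maps with prescribed moduli of
uniform continuity. \emph{The distances count among the relation symbols.} The
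morphisms of $\Mod$ are the \emph{homomorphisms}: sortwise maps $g$ with
$g(f(\bar a))=f(g\bar a)$ and $\phi(g\bar a)\le\phi(\bar a)$ for all $f$ and
$\phi$.

In each sort, an element of $\int M_i\,d\mu$ is the class $[a_i]_\mu$ of a family
$a_i\in M_i$ defined for almost all $i$. Two families have the same class iff
$\lim_\mu d(a_i,b_i)=0$. Symbols and homomorphisms act by
\begin{equation}\label{eq:symbols}
\phi([\bar a_i]_\mu)=\lim_\mu\phi(\bar a_i),\qquad
f([\bar a_i]_\mu)=[f(\bar a_i)]_\mu,\qquad
\Bigl(\int g_i\,d\mu\Bigr)[a_i]_\mu=[g_i(a_i)]_\mu .
\end{equation}
This is the usual metric ultraproduct, and it is again a model by \L o\'s's
theorem \cite[\S5]{BBHU}. The remaining data of the ultracategory $\Mod$ are the
unit isomorphism and the Fubini transform. On elements, their definitions
\cite[\S\S1.2--1.3]{Lurie} read
\[
\varepsilon\,[a_i]_{\delta_j}=a_j,\qquad
\Delta\,[a_j]_\nu=\bigl[[a_j]_{\nu_i}\bigr]_\mu
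\quad\text{for }\nu=\int\nu_i\,d\mu .
\]
By \eqref{eq:iterated}, $\Delta$ preserves distances, so it is injective.

\subsection*{Left ultrafunctors and bundles}

From now on $X$ is a topological space. A \emph{comparison system} on a family
$(M_x)_{x\in X}$ of models assigns to each family $(x_i)_{i\in I}$ in $X$, each
ultrafilter $\mu$ on $I$ and each limit $x_i\to_\mu x$ a sortwise map
$\sigma_\mu\colon M_x\to\int M_{x_i}\,d\mu$. No conditions are imposed on these
maps. We leave $(x_i)$ and $x$ out of the notation.

\begin{definition}\label{def:lult}
A \emph{left ultrafunctor} $X\to\Mod$ is a family of models with a comparison
system such that:
\begin{itemize}
\item[(L1)] $\sigma_{\delta_j}\colon M_{x_j}\to\int M_{x_i}\,d\delta_j$ is
inverse to $\varepsilon$;
\item[(L2)] if $x_j\to_{\nu_i}y_i$ for all $i$ and $y_i\to_\mu z$, so that
$x_j\to_\nu z$ for $\nu=\int\nu_i\,d\mu$, then
$\Delta\circ\sigma_\nu=\bigl(\int\sigma_{\nu_i}\,d\mu\bigr)\circ\sigma_\mu$ on
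$M_z$;
\item[(L3)] every $\sigma_\mu$ is a homomorphism.
\end{itemize}
A morphism $(M,\sigma)\to(M',\sigma')$ is a family of homomorphisms
$\psi_x\colon M_x\to M'_x$ such that
\begin{equation}\label{eq:morphism}
\sigma'_\mu\circ\psi_x=\Bigl(\int\psi_{x_i}\,d\mu\Bigr)\circ\sigma_\mu
\qquad\text{whenever }x_i\to_\mu x .
\end{equation}
\end{definition}

For compact Hausdorff $X$ this is exactly \cite[Definition 1.4.1]{Lurie}, the
definition used in \cite{Hamad}. Indeed, the ultracategory $X$ has only identity
morphisms, so the naturality axiom is vacuous and its own $\varepsilon$ and
$\Delta$ are identities.

\begin{definition}[{\cite[Definitions 3.4, 5.1 and 6.1]{Hamad}}]\label{def:bun}
A \emph{bundle of $\mathbb{T}$-models} over $X$ is a family of models
$(M_x)_{x\in X}$ with a topology on $E^S=\coprod_x M_x^S$ for each sort $S$. Each
$E=E^S$, with its projection $\pi\colon E\to X$, must satisfy:
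\begin{itemize}
\item[(B1)] $d\colon E\times_XE\to\mathbb{R}$ is upper semi-continuous;
\item[(B2)] $\pi$ is continuous and open;
\item[(B3)] if $W$ is open and $e\in W$, then $V_r\subseteq W$ for some open
$V\ni e$ and some $r>0$, where
$V_r=\{b : d(a,b)<r\text{ for some }a\in V\text{ with }\pi a=\pi b\}$.
\end{itemize}
The symbols must satisfy:
\begin{itemize}
\item[(B4)] on its domain $E^{S_1}\times_X\dots\times_XE^{S_n}$ (which is $X$ if
$n=0$), each function symbol is continuous and each relation symbol is upper
semi-continuous.
\end{itemize}
A morphism of bundles is a family of homomorphisms $\psi_x$ whose union is
continuous in each sort.
\end{definition}

\begin{note*}
Axiom (B1) is a case of (B4). We have identified each total space with the
disjoint union of its fibres, which changes the category only up to equivalence.
We allow empty sorts. Asking $\pi$ to be surjective, as in \cite{Hamad}, amounts
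to excluding them. Our constructions do not alter the fibres, so they apply under
either convention.
\end{note*}

\section{Matching a topology with a comparison system}\label{sec:match}

In Sections~\ref{sec:match}--\ref{sec:sigma} we work in one sort. Thus
$(M_x)_{x\in X}$ is a family of complete metric spaces of diameter at most $k$,
and $\pi\colon E=\coprod_xM_x\to X$ is the projection. A \emph{lift} of
$x_i\to_\mu x$ is a family $e_i\in M_{x_i}$ defined for almost all $i$.

\begin{definition}
A topology on $E$ \emph{matches} a comparison system $\sigma$ if $\pi$ is
continuous and, for every $x_i\to_\mu x$, every lift $(e_i)$ and every
$e\in M_x$,
\begin{equation}\label{eq:star}
e_i\to_\mu e\quad\Longleftrightarrow\quad\sigma_\mu(e)=[e_i]_\mu .\tag{$\star$}
\end{equation}
\end{definition}

\begin{proposition}\label{prop:match}
If a topology matches a comparison system, then each determines the other, and
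\textup{(L1)}, \textup{(L2)}, \textup{(B2)} and \textup{(B3)} hold.
\end{proposition}

\begin{proof}
The topology determines $\sigma_\mu(e)$ as the class of all lifts converging to
$e$. In turn $\sigma$ determines convergence, and hence the topology: a family
$(e_i)_{i\in I}$ converges to $e$ iff $\pi e_i\to_\mu\pi e$ and
$\sigma_\mu(e)=[e_i]_\mu$.

\medskip\noindent\textbf{Axiom (L1).}
A lift with $e_j=e$ converges to $e$ along $\delta_j$, so it represents
$\sigma_{\delta_j}(e)$.

\medskip\noindent\textbf{Axiom (L2).}
Given $e\in M_z$, write
\[
\sigma_\nu(e)=[a_j]_\nu,\qquad \sigma_\mu(e)=[b_i]_\mu,\qquad
\sigma_{\nu_i}(b_i)=[c_{ij}]_{\nu_i}.
\]
Let $\lambda$ be the ultrafilter on $I\times J$ of those sets $C$ for which
$\{j:(i,j)\in C\}\in\nu_i$ for almost all $i$. By \eqref{eq:star}, an open set
containing $e$ contains almost all $b_i$, and for each such $i$ it contains
$\nu_i$-almost all $c_{ij}$. So $c_{ij}\to_\lambda e$. Also $a_j\to_\lambda e$,
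because $a_j\to_\nu e$. These are two lifts of the same family
$(i,j)\mapsto x_j$, so both represent $\sigma_\lambda(e)$. Hence
\[
\lim_{i\to\mu}\,\lim_{j\to\nu_i}d(a_j,c_{ij})=\lim_\lambda d(a_j,c_{ij})=0 .
\]
This says that $[[a_j]_{\nu_i}]_\mu=[[c_{ij}]_{\nu_i}]_\mu$, which is (L2) at
$e$.

\medskip\noindent\textbf{Axiom (B2).}
Let $W$ be open, $e\in W$ and $x_i\to_\mu\pi e$. A representative of
$\sigma_\mu(e)$ converges to $e$, so almost all its terms lie in $W$. Then almost
all $x_i$ lie in $\pi(W)$, so $\pi(W)$ is open.

\medskip\noindent\textbf{Axiom (B3).}
Suppose that it fails for $e\in W$. For each pair $i=(V,r)$, with $V\ni e$ open
and $r>0$, choose $a_i\in V$ and $b_i\notin W$ in a common fibre with
$d(a_i,b_i)<r$. Direct the pairs by shrinking $V$ and $r$, and let $\mu$ be
cofinal. Then $a_i\to_\mu e$ and $[a_i]_\mu=[b_i]_\mu$. By \eqref{eq:star},
$b_i\to_\mu e$, although no $b_i$ lies in $W$. This is a contradiction.
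\end{proof}

\section{The topology (the first construction)}\label{sec:top}

\begin{proposition}\label{prop:top}
Every comparison system satisfying \textup{(L1)} and \textup{(L2)} is matched by
a topology.
\end{proposition}

\begin{proof}
For an ultrafilter $\eta$ on $E$, the identity family $(a)_{a\in E}$ defines a
\emph{tautological element}
\[
t_\eta=[a]_\eta\in\int_EM_{\pi a}\,d\eta .
\]
Define $\eta\conv e$ to mean that $\pi\eta$ converges to $\pi e$ and
$\sigma_\eta(e)=t_\eta$.

We first check that the equation $\sigma_\mu(e)=[e_i]_\mu$ is unaffected by
reindexing. Let $p\colon L\to I$ be a map and $\lambda$ an ultrafilter on $L$
with $p\lambda=\mu$, that is, $\mu=\int\delta_{p(l)}\,d\lambda$. Applying (L2) to
this integral, and then (L1), gives
\begin{equation}\label{eq:reindex}
\sigma_\mu(e)=[b_i]_\mu\quad\Longrightarrow\quad
\sigma_\lambda(e)=[b_{p(l)}]_\lambda .
\end{equation}
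Since $\lim_\mu d(b_i,e_i)=\lim_\lambda d(b_{p(l)},e_{p(l)})$, it follows that
$\sigma_\mu(e)=[e_i]_\mu$ iff $\sigma_\lambda(e)=[e_{p(l)}]_\lambda$. Now let
$(e_i)$ be a lift of $x_i\to_\mu\pi e$ with domain $L\in\mu$, and let $\lambda$ be
the restriction of $\mu$ to $L$. Reindex $(e_i)$ along the inclusion $L\to I$,
and reindex the identity family of $E$ along $e_\bullet\colon L\to E$. Both give
the family $(e_i)_{i\in L}$, so
\begin{equation}\label{eq:image}
\sigma_\mu(e)=[e_i]_\mu\quad\Longleftrightarrow\quad e_\bullet\lambda\conv e .
\end{equation}

Next we verify the hypotheses of Lemma~\ref{lem:barr}. Condition (i) is an
instance of (L1). In the situation of (ii), put $\eta=\int\eta_i\,d\mu$. Then
$\pi\eta$ converges to $\pi e$, and $\sigma_\mu(e)=[e_i]_\mu$ by
\eqref{eq:image}. So (L2) gives
\[
\Delta\,\sigma_\eta(e)=[\sigma_{\eta_i}(e_i)]_\mu=[t_{\eta_i}]_\mu
=\Delta\,t_\eta .
\]
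As $\Delta$ is injective, $\eta\conv e$.

Thus $\conv$ is the convergence relation of a topology. The map $\pi$ is
continuous by the definition of $\conv$, and \eqref{eq:image} becomes
\eqref{eq:star}.
\end{proof}

\begin{note*}
This is the topology of \cite[Theorem 3.1]{Hamad}. Indeed, if
$\sigma_{\pi\eta}(e)=[b_x]_{\pi\eta}$, then $\sigma_\eta(e)=[b_{\pi a}]_\eta$ by
\eqref{eq:reindex}. This equals $t_\eta$ iff $\eta$ contains the tube
$\{a:d(a,b_{\pi a})<r\}$ for every $r>0$, which is the condition used there.
\end{note*}

\section{The comparison maps (the inverse construction)}\label{sec:sigma}

\begin{proposition}\label{prop:sigma}
Every topology on $E$ satisfying \textup{(B1)}, \textup{(B2)} and \textup{(B3)}
matches a comparison system.
\end{proposition}

\begin{proof}
Fix $e\in M_x$. By (B1) at $(e,e)$, there are open neighbourhoods
$O_1\supseteq O_2\supseteq\cdots$ of $e$ such that every $O_n\cap M_y$ has
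diameter at most $1/n$. For $y\in\pi(O_1)$, let $C_n(y)$ be the closure of
$O_n\cap M_y$ in the metric space $M_y$. Choose a point $s(y)$ lying in all those
$C_n(y)$ that are non-empty. This is possible because the sets are nested: either
there is a last non-empty one, or Cantor's intersection theorem applies in the
complete space $M_y$.

Let $x_i\to_\mu x$. Since $\pi(O_1)$ is open, $s(x_i)$ is defined for almost all
$i$, and we put
\[
\sigma_\mu(e)=[s(x_i)]_\mu .
\]

Suppose that $[e_i]_\mu=\sigma_\mu(e)$, and let $W\ni e$ be open. Take $V$ and
$r$ from (B3), and take $n$ with $1/n<r$. The set $\pi(V\cap O_n)$ is an open
neighbourhood of $x$, so for almost all $i$ there is a point $v_i\in V\cap O_n$
over $x_i$. Both $v_i$ and $s(x_i)$ then lie in $C_n(x_i)$, so
\[
\lim_\mu d(v_i,e_i)=\lim_\mu d(v_i,s(x_i))\le 1/n<r .
\]
Hence $e_i\in V_r\subseteq W$ for almost all $i$. This proves $e_i\to_\mu e$, and
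in particular $s(x_i)\to_\mu e$.

Conversely, if a lift $(e_i)$ converges to $e$, then $(e_i,s(x_i))\to_\mu(e,e)$ in
$E\times_XE$. By (B1), $\lim_\mu d(e_i,s(x_i))=0$, so
$[e_i]_\mu=\sigma_\mu(e)$.
\end{proof}

\begin{note*}
Hamad records this formula for $\sigma_\mu(e)$ under the assumption that $e$ lies
on a continuous local section \cite[end of \S4]{Hamad}. For Banach bundles over a
compact Hausdorff base, such sections exist by a theorem of Douady and
dal Soglio-H\'erault \cite[Appendix C]{FD}. The proof above needs continuity only
at $x$, which can always be arranged.
\end{note*}

\section{Passing to models}\label{sec:models}

We return to families of models. A \emph{matching pair} on $(M_x)_{x\in X}$
consists of a comparison system and topologies on the spaces $E^S$ that match it
in every sort.

\begin{proposition}\label{prop:symbols}
A matching pair satisfies \textup{(B4)} iff it satisfies \textup{(L3)}. Given
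matching pairs on $(M_x)$ and $(M'_x)$, a family of homomorphisms
$\psi_x\colon M_x\to M'_x$ is continuous in every sort iff it satisfies
\eqref{eq:morphism}.
\end{proposition}

\begin{proof}
Convergence in $E^{S_1}\times_X\dots\times_XE^{S_n}$ means convergence in $X$ and
in each coordinate. By \eqref{eq:star}, its convergent families
$\bar e_i\to_\mu\bar e$ are therefore exactly those obtained by choosing
$x_i\to_\mu x$, a tuple $\bar e$ in $M_x$ and a representative $(\bar e_i)$ of
$\sigma_\mu(\bar e)$. For any such choice, \eqref{eq:symbols} and
\eqref{eq:star} give
\begin{align*}
\lim_\mu\phi(\bar e_i)\le\phi(\bar e)
&\quad\Longleftrightarrow\quad \phi(\sigma_\mu\bar e)\le\phi(\bar e),\\
f(\bar e_i)\to_\mu f(\bar e)
&\quad\Longleftrightarrow\quad \sigma_\mu(f(\bar e))=f(\sigma_\mu\bar e),\\
\psi_{x_i}(e_i)\to_\mu\psi_x(e)
&\quad\Longleftrightarrow\quad
\sigma'_\mu(\psi_x(e))=\Bigl(\int\psi_{x_i}\,d\mu\Bigr)(\sigma_\mu e),
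\end{align*}
with $n=1$ in the last line. Taken over all choices and all symbols, the first two
lines say that (B4) is equivalent to (L3). The third line gives the statement
about $\psi$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathbb{T}$ be a continuous theory and $X$ a topological space, for instance
a compact Hausdorff space. Replacing a comparison system by the matching
topologies, and leaving the models $M_x$ and the maps $\psi_x$ unchanged, defines
an isomorphism of categories
\[
\mathcal{L}_X\colon\Lult(X,\Mod)\longrightarrow\Bun(\mathbb{T},X).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:top}, applied in each sort, a left ultrafunctor belongs
to a matching pair. The topologies satisfy (B2) and (B3) by
Proposition~\ref{prop:match}. They satisfy (B4), and hence (B1), by
Proposition~\ref{prop:symbols}. So they form a bundle.

By Proposition~\ref{prop:sigma}, applied in each sort, a bundle belongs to a
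matching pair. The comparison system satisfies (L1) and (L2) by
Proposition~\ref{prop:match}, and (L3) by Proposition~\ref{prop:symbols}. So it
is a left ultrafunctor.

The two assignments are mutually inverse, because each member of a matching pair
determines the other. By Proposition~\ref{prop:symbols}, the morphisms on the two
sides are the same families $(\psi_x)$.
\end{proof}

By the note in Section~\ref{sec:top}, for compact Hausdorff $X$ the functor
$\mathcal{L}_X$ is the functor $\mathcal{L}$ of \cite[Theorem 6.1]{Hamad}.

\section{Functoriality in the base}\label{sec:base}

Let $g\colon Y\to X$ be continuous and let $F=(M,\sigma)$ be a left ultrafunctor
on $X$. The left ultrafunctor $F\circ g$ has values $M_{g(y)}$, and its comparison
map for $y_i\to_\mu y$ is that of $F$ for $g(y_i)\to_\mu g(y)$. For a bundle $E$
over $X$, let $g^*E$ be the family $(M_{g(y)})_{y\in Y}$ with the pullback
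topologies on $\coprod_yM^S_{g(y)}=Y\times_XE^S$.

\begin{theorem}\label{thm:base}
Pullbacks of bundles are bundles, and
$\mathcal{L}_Y\circ(-\circ g)=g^*\circ\mathcal{L}_X$. Consequently the functors
$\mathcal{L}_X$ assemble into an equivalence between the fibred categories of
left ultrafunctors and of bundles over $\mathsf{CompHaus}$.
\end{theorem}

\begin{proof}
Let $E=\mathcal{L}_X(F)$ and $y_i\to_\mu y$. A lift $(y_i,e_i)$ converges to
$(y,e)$ in $Y\times_XE^S$ iff $e_i\to_\mu e$ in $E^S$, that is, iff
$\sigma_\mu(e)=[e_i]_\mu$. The projection to $Y$ is continuous, so the pullback
topologies match $F\circ g$. By Proposition~\ref{prop:match},
$g^*E=\mathcal{L}_Y(F\circ g)$. Since every bundle has the form
$\mathcal{L}_X(F)$, its pullbacks are bundles.

On morphisms, both composites send $(\psi_x)$ to $(\psi_{g(y)})$. The
$\mathcal{L}_X$ therefore form a natural isomorphism between the contravariant
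functors $\Lult(-,\Mod)$ and $\Bun(\mathbb{T},-)$. The two fibred categories are
the Grothendieck constructions of these functors.
\end{proof}

{\footnotesize
\begin{thebibliography}{BBHU08}

\bibitem[Bar70]{Barr}
M.~Barr, Relational algebras, in \emph{Reports of the Midwest Category Seminar
IV}, Lecture Notes in Math. 137, Springer, 1970, 39--55.

\bibitem[BBHU08]{BBHU}
I.~Ben Yaacov, A.~Berenstein, C.~W.~Henson and A.~Usvyatsov, Model theory for
metric structures, in \emph{Model Theory with Applications to Algebra and
Analysis, Vol.~2}, London Math. Soc. Lecture Note Ser. 350, Cambridge University
Press, 2008, 315--427.

\bibitem[CHJ05]{CHJ}
M.~M.~Clementino, D.~Hofmann and G.~Janelidze, Local homeomorphisms via
ultrafilter convergence, \emph{Proc. Amer. Math. Soc.} 133 (2005), 917--922.

\bibitem[FD88]{FD}
J.~M.~G.~Fell and R.~S.~Doran, \emph{Representations of $*$-Algebras, Locally
Compact Groups, and Banach $*$-Algebraic Bundles, Vol.~1}, Academic Press, 1988.

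\bibitem[GMT25]{GMT}
S.~van Gool, J.~Marqu\`es and U.~Tarantino, Toposes with enough points as
categories of \'etale spaces, arXiv:2508.09604.

\bibitem[Ham24]{Hamad}
A.~Hamad, Bundles of metric structures as left ultrafunctors, arXiv:2406.11076.
Numbering follows the version dated June 2026.

\bibitem[Ham25]{Hamad2}
A.~Hamad, Generalised ultracategories and conceptual completeness of geometric
logic, arXiv:2507.07922.

\bibitem[Lur18]{Lurie}
J.~Lurie, Ultracategories, preprint, 2018,
\url{https://www.math.ias.edu/~lurie/papers/Conceptual.pdf}.

\bibitem[Mak87]{Makkai}
M.~Makkai, Stone duality for first order logic, \emph{Adv. Math.} 65 (1987),
97--170.

\bibitem[Saa25]{Saadia}
G.~Saadia, Extending conceptual completeness via virtual ultracategories,
arXiv:2506.23935.

\bibitem[Wyl96]{Wyler}
O.~Wyler, Convergence axioms for topology, \emph{Ann. New York Acad. Sci.} 806
(1996), 465--475.

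\end{thebibliography}}
\end{document}
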